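\documentclass{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\supp}{supp}

\title{Mackey--Glass and Nicholson Equations with Weak L\'evy Noise:\\ Uniqueness of the Invariant Measure and Exponential Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the Mackey--Glass equations, Nicholson's blowflies equation and related feedback systems with multiplicative L\'evy noise. Van den Bosch, van Gaans and Verduyn Lunel constructed non-trivial invariant measures for such systems and left uniqueness, mixing and absolute continuity open. We establish all three for every non-deterministic L\'evy process with an exponential moment, provided that its amplitude is small and the unperturbed equation has a positive equilibrium. We need no Brownian component, no regularity of the jump law and no lower bound on the jump rate, and the unperturbed dynamics may be multistable or chaotic. Rare Poisson kicks of one fixed size suffice. If the noise has a Brownian component or infinite intensity, the result holds at every amplitude for which a non-trivial invariant measure exists. The proof couples two solutions by moving jump times.
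\end{abstract}

\section{Introduction}

This paper concerns the long-time statistics of random perturbations of
\begin{equation}\label{eq:det}
x'(t)=-\gamma x(t)+rf(x(t-\tau)),
\end{equation}
with constant mortality rate $\gamma>0$ and reproduction rate $r>0$. We measure time in units of the delay, so that $\tau=1$. The main examples are the Mackey--Glass feedback \cite{MG} and the Nicholson feedback \cite{GBN},
\begin{equation}\label{eq:examples}
f(x)=\frac{x^q}{1+x^k}\quad(k\geq1,\ q\in\{0,1\})\qquad\text{and}\qquad f(x)=xe^{-kx}\quad(k>0).
\end{equation}
They satisfy our standing assumption:
\begin{itemize}
\item[(F)] $f\in C^1[0,\infty)$, the functions $f(x)$ and $(1+x)f'(x)$ are bounded, and $f(x)>0$ and $xf'(x)<f(x)$ for $x>0$.
\end{itemize}
Thus $f(x)/x$ is strictly decreasing, and we put $\beta=r\lim_{x\searrow0}f(x)/x\in(0,\infty]$. Equation \eqref{eq:det} has a positive equilibrium exactly when $\beta>\gamma$. Assumption (F) puts no limit on how steeply $f$ may decrease.

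\paragraph{Key objectives}
Van den Bosch, van Gaans and Verduyn Lunel \cite[Thm.~1.1]{BGV} add multiplicative Brownian noise to \eqref{eq:det}. They obtain a non-trivial invariant measure if $f(0)>0$, and also if $f(0)=0$ and some solution is bounded away from zero in probability. In \cite[\S5]{BGV} they extend this to L\'evy noise of finite intensity with bounded jumps. For Brownian noise with a constant coefficient, van den Bosch and Stavroulakis \cite{BS} have since shown that solutions stay away from zero in probability when the linearisation at zero has a positive Lyapunov exponent, and that they die out below this threshold.

Uniqueness is conjectured in \cite{BGV}, where mixing and absolute continuity are also raised as open problems. Without noise uniqueness fails, because each equilibrium and each periodic orbit carries its own invariant measure. Our objective is to show that every kind of weak L\'evy noise restores it.

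\paragraph{Noisy systems}
As in \cite{BGV}, the noise is added to the equation for $Y=\log X$:
\begin{equation}\label{eq:main}
\mathrm dY(t)=\big[-\gamma+re^{-Y(t)}f(e^{Y(t-1)})\big]\dd t+\mathrm dL(t).
\end{equation}
Here $L$ is a real L\'evy process. We denote its L\'evy measure by $\Pi$ and call $\Pi(\R)$ its intensity. The choice $L(t)=\sigma W(t)-\sigma^2t/2$ adds the It\^o term $\sigma X\dd W$ to \eqref{eq:det}. If $L$ is $z$ times a Poisson process, then $X$ follows \eqref{eq:det} and is multiplied by $e^z$ at the arrival times.

Write $\xi(t)=L(t)-\gamma t$. For $\beta<\infty$, the linearisation at zero has the fundamental solution
\begin{equation}\label{eq:G}
G_\beta(t)=e^{\xi(t)}+\beta\int_0^te^{\xi(t)-\xi(s)}G_\beta(s-1)\dd s,\qquad G_\beta=0\text{ on }[-1,0),
\end{equation}
and the Lyapunov exponent $\Lambda=\lim_{n\to\infty}n^{-1}\log G_\beta(n)$, which is deterministic; see \S\ref{sec:exist}. For $\beta=\infty$, that is, $f(0)>0$, we set $\Lambda=\infty$.

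\paragraph{Main results}
An invariant probability measure $\nu$ of the segment process $X_t=(X(t+s))_{-1\leq s\leq0}$ is \emph{non-trivial} if it is carried by positive segments. The associated \emph{stationary distribution} $\mu$ is the law of $X(0)$ under $\nu$. We call \eqref{eq:main} \emph{exponentially mixing} if it has exactly one non-trivial invariant measure $\nu$ and there are $C,c,p>0$ with the following property. For every positive initial segment $\ph$ and every $t\geq1$, one can couple $X_t$ with a segment $\Phi$ of law $\nu$ so that
\begin{equation}\label{eq:mixing}
\E\big[1\wedge\|X_t-\Phi\|_\infty\big]\leq Ce^{-ct}\big(\ph(0)^p+\ph(0)^{-p}\big).
\end{equation}

\begin{theorem}[see \S\ref{sec:final}]\label{thm:main}
Assume \textnormal{(F)}, and let $L$ be a L\'evy process with $\E e^{\alpha_0|L(1)|}<\infty$ for some $\alpha_0>0$.
\begin{itemize}
\item[\textnormal{(i)}] Suppose that $\beta>\gamma$ and that $L$ is not deterministic. Then there is $b_0>0$ such that \eqref{eq:main}, driven by $at+bL(t)$, is exponentially mixing whenever $|a|\leq b_0$ and $0<|b|\leq b_0$.
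\item[\textnormal{(ii)}] Equation \eqref{eq:main}, driven by $L$ itself, has a non-trivial invariant measure if and only if
\begin{equation}\label{eq:T}
\E L(1)<\gamma\quad\text{and}\quad\Lambda>0.
\end{equation}
If \eqref{eq:T} holds and $L$ has a Brownian component or infinite intensity, then \eqref{eq:main} is exponentially mixing.
\item[\textnormal{(iii)}] In each of these mixing cases $\mu$ has a Lebesgue density, provided that $f'\neq0$ almost everywhere, as in \eqref{eq:examples}.
\end{itemize}
\end{theorem}

Part (i) is the principal result. It covers, for example, the parameters $\gamma=5$, $r=10$, $q=1$, $k=8$, for which the simulations in \cite{BGV} appear chaotic, with Poisson kicks of any prescribed rate.

The mixing statements follow from a single criterion, which asks only for a positive rate of small jumps. Fix $\alpha_0,K>0$, and let $\mathcal M$ be the set of laws of L\'evy processes with $\E e^{\alpha_0|L(1)|}\leq K$, with the topology of weak convergence of $L(1)$.

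\begin{theorem}[see \S\ref{sec:final}]\label{thm:general}
Assume \textnormal{(F)}. Every $L_*\in\mathcal M$ that satisfies \eqref{eq:T} has a neighbourhood $\mathcal U\subset\mathcal M$ with the following property. For each $\lambda>0$ there is $\eps>0$ such that \eqref{eq:main} is exponentially mixing for all $L\in\mathcal U$ that have a Brownian component or satisfy $\Pi([-\eps,\eps])>\lambda$.
\end{theorem}

Since $\int z^2\,\Pi(\mathrm dz)$ is bounded on $\mathcal M$, this includes every $L\in\mathcal U$ whose intensity exceeds a certain finite constant, whatever its jump law.

\paragraph{Earlier work and method}
The uniqueness results for stochastic delay equations known to us rely on dissipativity or small Lipschitz constants, as in \cite{RRG}, or on a Girsanov shift of a driving Brownian motion \cite{Sch,HMS,KS}. See \cite{YZZ} for equations with both Brownian noise and jumps. In particular, the Brownian case of our mixing statement is a routine application of the idea in \cite{Sch}, included for completeness. The sufficiency of \eqref{eq:T} for existence is obtained by the argument of \cite{BS}.

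Neither mechanism is available for rare kicks of a fixed size. The only continuous randomness lies in the jump times, and a delay interval may contain far fewer jumps than the system has unstable directions. Varying jump times is a familiar device in finite dimensions \cite{CP,NS,Kul}. Deriving mixing from controllability of the linearised equation follows \cite{Shi,KNS}, and we conclude with the weak Harris argument of \cite{HMS}.

The new step is Proposition \ref{prop:control}: along any trajectory that is bounded on average, impulses at independent Poisson times of \emph{any} positive rate stabilise the linearised equation at \emph{any} exponential rate. The reason is that, up to an error $e^{-MT}$, the responses at time $T$ to impulses in $[1,T/2]$ lie in a space whose dimension does not grow with $T$. A Poisson sample of these responses therefore spans all the others, apart from a set of times of bounded expected measure.

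\paragraph{Scope and outlook}
One would like exponential mixing for every non-deterministic $L$ satisfying \eqref{eq:T}. We fall short of this for compound Poisson noise with drift whose jumps are neither small nor frequent. There the trajectory is no longer nearly independent of the jump times that we move. Our constants $b_0$ and $\eps$ are not explicit. We also note that the existence theory of \cite{BGV} allows state-dependent noise coefficients and more general $f$, which we do not treat.

\paragraph{Organisation}
In \S\ref{sec:prelim} we settle existence and state a criterion for mixing. The linear control problem is solved in \S\ref{sec:control}. In \S\ref{sec:coupling} we construct the couplings and prove both theorems.

\section{Towards the uniqueness of invariant measures}\label{sec:prelim}

\subsection{State space and pathwise bounds}

We work on the Polish space $\X$ of pairs $\ph=(\ph(0),\ph(\cdot))$ with $\ph(0)>0$ and $0\leq\ph(\cdot)\in L^1[-1,0]$, and put
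\[
|\ph-\psi|=|\ph(0)-\psi(0)|+\|\ph-\psi\|_{L^1},\qquad
\Delta(\ph,\psi)=\frac{|\ph-\psi|}{\ph(0)\wedge\psi(0)}.
\]
Equation \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:voc}
X(t)=e^{\xi(t)-\xi(s)}X(s)+r\int_s^te^{\xi(t)-\xi(s')}f(X(s'-1))\dd s',\qquad 0\leq s\leq t.
\end{equation}
By the method of steps, each $\ph\in\X$ has a unique solution, which is positive and c\`adl\`ag on $[0,\infty)$. Let $P_t(\ph,\cdot)$ be the law of $X_t$. The invariant probability measures of $(P_t)$ on $\X$ are exactly the non-trivial invariant measures.

For an interval $I$ let $H_I=\exp(\sup_I\xi-\inf_I\xi)$, and write $H_n=H_{[n-1,n]}$. The $H_n$ are i.i.d. Doob's inequality for $L(t)-t\E L(1)$ shows that $\E H_1^{\alpha_0/2}$ is bounded on $\mathcal M$. From \eqref{eq:voc},
\begin{equation}\label{eq:path}
X(s)/H_{[s,t]}\leq X(t)\leq H_{[s,t]}\big(X(s)+r\|f\|_\infty(t-s)\big).
\end{equation}
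Let $X,\tilde X$ start from $\ph,\psi$ and have the same noise. With $C_f=3\max\{1,r\|f'\|_\infty\}$, formulas \eqref{eq:voc} and \eqref{eq:path} give, for $0\leq t\leq1$,
\begin{equation}\label{eq:lip}
|X_t-\tilde X_t|\leq C_fH_1|\ph-\psi|,\qquad
|Y(t)-\tilde Y(t)|\leq\Delta(X_t,\tilde X_t)\leq C_fH_1^2\Delta(\ph,\psi).
\end{equation}
In particular, $(P_t)$ is Feller.

For $t\geq1$, the segment $X_t$ is the product of $e^{\xi(t+\cdot)-\xi(t-1)}$, whose law is fixed, and a non-decreasing function that starts at $X(t-1)$ and has Lipschitz constant $r\|f\|_\infty H_{[t-1,t]}$. Hence a family of laws $P_t(\ph,\cdot)$ is tight in $\X$ whenever the corresponding variables $Y(t-1)$ are bounded in probability.

\subsection{Boundedness in probability and existence}\label{sec:exist}

For finite $\beta$, \eqref{eq:G} gives
\begin{equation}\label{eq:Gbound}
|\log G_\beta(n)|\leq n\log(1+\beta)+\log(H_1\cdots H_n).
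\end{equation}
The linear equation preserves order. Discarding the history at time $m$ shows that $G_\beta(m+n)$ is at least $G_\beta(m)$ times the time-shifted copy of $G_\beta(n)$. By Kingman's theorem, the limit $\Lambda$ exists almost surely and equals $\sup_nn^{-1}\E\log G_\beta(n)$.

The next lemma adapts the negative moment estimate of \cite{BS}.

\begin{lemma}\label{lem:lyap}
Let $L_*\in\mathcal M$ satisfy \eqref{eq:T}. There are a neighbourhood $\mathcal U$ of $L_*$ and constants $0<p\leq\min\{1,\alpha_0/4\}$, $\kappa>0$, $C_0\geq1$ such that $V(\ph)=\ph(0)^p+\ph(0)^{-p}$ satisfies
\begin{equation}\label{eq:lyap}
\E\sup_{t\leq s\leq t+1}V(X_s)\leq C_0\big(e^{-\kappa t}V(\ph)+1\big)
\end{equation}
for all $t\geq0$, $\ph\in\X$ and $L\in\mathcal U$. Moreover, $\E\xi(1)<0$ on $\mathcal U$.
\end{lemma}

\begin{proof}
There are $\beta'<\beta$ and $n$ with $\E\log G_{\beta'}(n)>0$ for $L_*$. For $\beta<\infty$ this follows by dominated convergence, and for $\beta=\infty$ from $G_{\beta'}(2)\geq\beta'/(H_1H_2)$.

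Convergence in $\mathcal M$ implies convergence in law of the paths \cite[Cor.~VII.3.6]{JS}, and $G_{\beta'}(n)$ is Skorokhod continuous at paths without a jump at $n$. By \eqref{eq:Gbound} and uniform integrability, $\E\log G_{\beta'}(n)$ and $-\E\xi(n)$ exceed a positive constant on some neighbourhood $\mathcal U$. The inequality $e^x\leq1+x+x^2e^{|x|}$ then yields a small $p$ and a $\vartheta<1$ such that
\[
\E G_{\beta'}(n)^{-p}\leq\vartheta\quad\text{and}\quad\E e^{p\xi(n)}\leq\vartheta\qquad\text{on }\mathcal U.
\]

Choose $x_0>0$ with $rf(x)\geq\beta'x$ on $[0,x_0]$. If $X\leq x_0$ on $[0,n]$, then $X(n)\geq X(0)G_{\beta'}(n)$. Otherwise $X(n)\geq x_0/H_{[0,n]}$. In either case $X(n)\leq e^{\xi(n)}X(0)+nr\|f\|_\infty H_{[0,n]}$. Thus $P_nV\leq\vartheta V+C$. Iterating, and using \eqref{eq:path} between multiples of $n$, gives \eqref{eq:lyap}.
\end{proof}

\begin{proposition}\label{prop:exist}
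Let $L\in\mathcal M$. A non-trivial invariant measure exists if and only if \eqref{eq:T} holds. Whenever \eqref{eq:lyap} holds, there is one with $\int V\dd\nu\leq C_0$.
\end{proposition}

\begin{proof}
The last assertion follows from tightness and the Krylov--Bogoliubov theorem. With Lemma \ref{lem:lyap}, it shows that \eqref{eq:T} is sufficient.

Conversely, let $X$ be a positive stationary solution, so that $Y(n)/n\to0$ in probability. The difference $Y(n)-Y(0)-\xi(n)$ is the time integral of a strictly positive stationary process. The ergodic theorem therefore gives $\E\xi(1)<0$.

Suppose that $\beta<\infty$. Let $Z^{(j)}$ solve \eqref{eq:voc} from time $j$ onwards, with $rf(x)$ replaced by $\beta x$ and with initial segment $X_j$. Since $rf(x)<\beta x$ for $x>0$, the stationary sequence $\varrho_j=\inf_{[j+1,j+2]}Z^{(j)}/X$ satisfies $\varrho_j>1$. Linearity and order preservation give
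\[
Z^{(0)}(2n)\geq\varrho_0\varrho_2\cdots\varrho_{2n-2}X(2n).
\]
Also, $Z^{(0)}$ is at most a random multiple of $G_\beta$ on $[0,1]$, hence on $[0,\infty)$. Taking logarithms and using the ergodic theorem again, we obtain $\Lambda>0$.
\end{proof}

\subsection{A criterion for mixing}

Put $\bar V(\ph,\psi)=V(\ph)+V(\psi)$ and $V_0=8C_0$. If $C_0e^{-\kappa t}\leq1/4$, then every coupling of two solutions satisfies
\begin{equation}\label{eq:Vbar}
\E\bar V(X_t,\tilde X_t)\leq\tfrac14\bar V(\ph,\psi)+2C_0.
\end{equation}
The right-hand side is at most $\bar V(\ph,\psi)/2$ when $\bar V(\ph,\psi)>V_0$.

For a lower semicontinuous cost $\rho\geq0$ on $\X^2$, let $\mathcal T_\rho(\nu_1,\nu_2)$ be the least expected cost among couplings of $\nu_1$ and $\nu_2$. Abbreviate
\[
\rho_t(\ph,\psi)=\mathcal T_\rho\big(P_t(\ph,\cdot),P_t(\psi,\cdot)\big).
\]
Convexity of the optimal cost \cite[Thm.~4.8]{Vil} gives
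\begin{equation}\label{eq:convex}
\mathcal T_\rho(\nu_1P_t,\nu_2P_t)\leq\int\rho_t\dd\pi\qquad\text{for every coupling $\pi$ of $\nu_1,\nu_2$.}
\end{equation}
The following is a version of the weak Harris theorem of \cite{HMS}. We include its short proof.

\begin{lemma}\label{lem:harris}
Assume \eqref{eq:lyap}. Let $\rho:\X^2\to[0,1]$ be lower semicontinuous, with $1\wedge|\ph-\psi|^{p'}\leq C\rho(\ph,\psi)$ for some $p'\in(0,p]$. Suppose that $\chi\in(0,1)$ and an integer $t_*$ with $C_0e^{-\kappa t_*}\leq1/4$ satisfy
\begin{equation}\label{eq:harris}
\rho_{t_*}\leq(1-\chi)\rho\qquad\text{on }\{\rho<1\}\cup\{\bar V\leq V_0\}.
\end{equation}
Then \eqref{eq:main} is exponentially mixing.
\end{lemma}

\begin{proof}
Let $\theta=\chi/(2C_0)$ and $\hat\rho=(\rho\,(1+\theta\bar V))^{1/2}$. On the set in \eqref{eq:harris}, the Cauchy--Schwarz inequality and \eqref{eq:Vbar} give $\hat\rho_{t_*}^2\leq(1-\chi)(1+\chi)\hat\rho^2$. Off that set we have $\rho=1$ and $\bar V>V_0\geq8$, so $\hat\rho_{t_*}^2\leq\frac{1+4\theta}{1+8\theta}\hat\rho^2$.

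Take $\nu$ from Proposition \ref{prop:exist}. By \eqref{eq:convex} and $\rho\leq\hat\rho$,
\[
\mathcal T_\rho(P_{nt_*}(\ph,\cdot),\nu)\leq Ce^{-cn}V(\ph).
\]
Continue an optimal coupling with a common noise for a time in $[1,t_*+1]$. By \eqref{eq:lip} and $\E H_1^{p'}<\infty$, this gives \eqref{eq:mixing} for every $\ph\in\X$. In particular $P_t(\ph,\cdot)\to\nu$ weakly for all $\ph$, so $\nu$ is unique.
\end{proof}

\section{Linear delay equations controlled at Poisson times}\label{sec:control}

Let $T\geq8$ be an even integer and let $y:[0,T]\to\R$ be a deterministic c\`adl\`ag path. Put
\[
m_n=m_n(y)=1+\sup_{[n-1,n+1]}|y|,\qquad1\leq n\leq T-1.
\]
We call $y$ \emph{$R$-tame} if $\sum_nm_n\leq RT$. Let $F(y_1,y_2)=re^{-y_1}f(e^{y_2})$, and let $A(t)$, $B(t)$ be its two partial derivatives at $(y(t),y(t-1))$. By (F), there are a constant $C_1$ and a positive non-increasing function $c_1$, depending only on $r$ and $f$, such that
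\begin{equation}\label{eq:AB}
A<0,\qquad A+B\leq-c_1(m_n),\qquad2(1+|A|+|B|)\leq e^{C_1m_n}\qquad\text{on }[n,n+1].
\end{equation}

Consider the linear equation
\begin{equation}\label{eq:lin}
u'(t)=A(t)u(t)+B(t)u(t-1)+g(t),\qquad1\leq t\leq T,
\end{equation}
with segments in the Hilbert space $\mathcal H=\R\times L^2[-1,0]$, whose norm is written $\|\cdot\|$. For $g=0$, let $Ju_1$ be the final segment of the solution with initial segment $u_1$. Let $\eta(s)\in\mathcal H$ be the final segment of the unforced solution that vanishes before time $s$ and equals $1$ at time $s$. Variation of constants gives
\begin{equation}\label{eq:J}
u_T=Ju_1+\int_1^Tg(s)\eta(s)\dd s,\qquad
Ju_1=u(1)\eta(1)+\int_1^2B(s)u(s-1)\eta(s)\dd s.
\end{equation}

Changing the driving path in \eqref{eq:main} by a function $w$ supported in $[1,T-2]$ produces, to first order, the forcing $g(t)=A(t)w(t)+B(t)w(t-1)$. Its contribution to $u_T$ is $\int w(s)v(s)\dd s$, where
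\begin{equation}\label{eq:v}
v(s):=A(s)\eta(s)+B(s+1)\eta(s+1)=-\eta'(s)\qquad\text{for a.e. }s\in[1,T-2].
\end{equation}
The last equality is the adjoint equation. To verify it, take $w=\mathbf 1_{[s,s')}$ and $u_1=0$. Then $u+w$ is the difference of the fundamental solutions started at $s$ and $s'$, so $\eta(s)-\eta(s')=\int_s^{s'}v$.

Since $A<0$, the supremum of an unforced solution grows by at most the factor $1+\sup|B|$ in unit time. Hence $\|\eta(s)\|\leq e^{C_1RT}$ for $R$-tame $y$.

\begin{proposition}\label{prop:control}
Let $R,\lambda,M>0$. There is $T_0$ such that the following holds for all even $T\geq T_0$ and all $R$-tame $y$. Let $(t_i)$ be a Poisson process of rate $\lambda$ on $[1,T/2]$. With probability at least $9/10$, every bounded initial segment $u_1$ admits real numbers $c_i$ such that
\[
\Big\|Ju_1+\sum_ic_iv(t_i)\Big\|\leq e^{-MT}\|u_1\|_\infty,\qquad
\sum_i|c_i|\leq e^{(3C_1R+1)T}\|u_1\|_\infty.
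\]
\end{proposition}

We prove this after three lemmas.

\subsection{Finitely many directions and random sampling}

The first lemma expresses the volume contraction that underlies the finite dimensionality of attractors of delay equations; compare \cite{MP}.

\begin{lemma}\label{lem:dim}
For all $R,M'>0$ there is an integer $d$, independent of $T$, such that every $R$-tame $y$ admits an orthogonal projection $Q$ of rank at most $d$ with
\[
\|v(s)-Qv(s)\|\leq e^{-M'T},\qquad1\leq s\leq T/2.
\]
\end{lemma}

\begin{proof}
Let $J_n:\mathcal H\to\mathcal H$ be the solution operator from time $n$ to time $n+1$. By \eqref{eq:AB}, it maps into the Sobolev space $W^{1,2}[-1,0]$ with norm at most $e^{2C_1m_n}$. The $j$-th singular value of the embedding $W^{1,2}\to\mathcal H$ is at most $c_0/j$, with $c_0$ universal. Thus $s_j(J_n)\leq c_0e^{2C_1m_n}/j$.

Horn's inequality states that the product $s_1\cdots s_d$ is submultiplicative on compact operators \cite[Ch.~II, \S4]{GK}. For $\mathcal J=J_{T-1}\cdots J_{T/2+1}$ and $d\geq ec_0$, it gives
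\[
s_d(\mathcal J)\leq\prod_{n=T/2+1}^{T-1}\frac{c_0e^{2C_1m_n}}{(d!)^{1/d}}\leq e^{2C_1RT}(ec_0/d)^{T/4}.
\]
For $s\leq T/2$, the vector $v(s)$ is the image under $\mathcal J$ of a segment of norm at most $e^{2C_1RT}$. Let $Q$ project onto the first $d$ left singular vectors of $\mathcal J$, with $d$ so large that $e^{4C_1R}(ec_0/d)^{1/4}\leq e^{-M'}$.
\end{proof}

The next lemma is a leave-one-out argument of the kind used in randomised geometric optimisation \cite{GW}. We use the Mecke formula \cite[Thm.~4.1]{LP}: a Poisson process $\mathcal P$ of rate $\lambda$ satisfies
\[
\E\sum_{t\in\mathcal P}h(t,\mathcal P\setminus\{t\})=\lambda\,\E\int h(s,\mathcal P)\dd s
\]
for every measurable $h\geq0$.

\begin{lemma}\label{lem:sample}
Let $\bar v:I\to\R^d$ be measurable on a bounded interval $I$, and let $(t_i)$ be a Poisson process of rate $\lambda$ on $I$. Let $\mathcal B$ be the set of $s\in I$ for which $\bar v(s)$ cannot be written as $\sum_ic_i\bar v(t_i)$ with $\sum_i|c_i|\leq d$. Then its Lebesgue measure satisfies $\E|\mathcal B|\leq d/\lambda$.
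\end{lemma}

\begin{proof}
Among the vectors $\bar v(t_i)$, choose a basis of their span with maximal volume. By Cramer's rule, each remaining vector is a combination of this basis with coefficients in $[-1,1]$. So at most $d$ of the points $t_i$ belong to the set $\mathcal B$ defined by the other points. By the Mecke formula, the expected number of such points is $\lambda\E|\mathcal B|$.
\end{proof}

\subsection{Observability}

By \eqref{eq:v}, our controls only see the derivative of $\eta$. The inequality $xf'(x)<f(x)$ allows us to recover $\eta$ itself.

\begin{lemma}\label{lem:obs}
For each $R'>0$ there are an integer $\ell$ and a constant $C_2$ with the following property. If $k$ is an integer with $1\leq k\leq T/2-\ell$ and
\begin{equation}\label{eq:window}
\sum_{n=k}^{k+\ell}m_n\leq R'\ell,
\end{equation}
then every continuous seminorm $\|\cdot\|_*$ on $\mathcal H$ satisfies
\[
\sup_{[k,k+1]}\|\eta\|_*\leq C_2\int_k^{k+\ell}\|v(s)\|_*\dd s.
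\]
\end{lemma}

\begin{proof}
At least $7\ell/8$ of the indices $n\in[k,k+\ell-1]$ have $m_n\leq8R'$. Let $j$ be the largest of them. By \eqref{eq:AB},
\begin{align*}
S:=-\int_k^j\big(A(s)+B(s+1)\big)\dd s
&=-\int_k^{k+1}A-\int_{k+1}^j(A+B)-\int_j^{j+1}B\\
&\geq(7\ell/8-2)\,c_1(8R')-e^{8C_1R'}.
\end{align*}
Fix $\ell$ so that the last expression is at least $1$.

Put $I=\int_k^{k+\ell}\|v\|_*$. By \eqref{eq:v}, $\|\eta(s)-\eta(k)\|_*\leq I$ on $[k,k+\ell]$. Replacing $\eta(s)$ and $\eta(s+1)$ by $\eta(k)$ in the definition of $v$, we obtain
\[
\Big\|\int_k^jv(s)\dd s+S\eta(k)\Big\|_*\leq\ell e^{C_1R'\ell}I.
\]
Hence $\|\eta(k)\|_*\leq(1+\ell e^{C_1R'\ell})I$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:control}]
Set $M'=M+3C_1R+1$. Take $d,Q$ from Lemma \ref{lem:dim}, and take $\ell,C_2$ from Lemma \ref{lem:obs} with $R'=24R$. Apply Lemma \ref{lem:sample} to $\bar v=Qv$. With probability at least $9/10$ we have $|\mathcal B|\leq10d/\lambda$. Fix such a realisation and define the seminorm
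\[
\|x\|_*=\inf_{(c_i)}\Big\{\Big\|x+\sum_ic_iv(t_i)\Big\|+e^{-M'T}\sum_i|c_i|\Big\}\leq\|x\|.
\]
It suffices to show that $\|Ju_1\|_*<e^{-MT}$ when $\|u_1\|_\infty=1$. By the choice of $Q$ and $\mathcal B$,
\begin{equation}\label{eq:small}
\|v(s)\|_*\leq(2d+1)e^{-M'T}\qquad\text{for }s\in[1,T/2]\setminus\mathcal B.
\end{equation}

Let $E_n=\sup_{[n,n+1]}\|\eta\|_*$. Solving \eqref{eq:v} backwards in time and using $A<0$ gives
\begin{equation}\label{eq:crude}
E_n\leq e^{C_1m_{n+1}}E_{n+1},\qquad1\leq n\leq T/2.
\end{equation}
For $\varsigma>0$, call a window $[k,k+\ell]\subset[1,T/2]$ \emph{good} if it satisfies \eqref{eq:window} and meets $\mathcal B$ in a set of measure at most $\varsigma$. On a good window, \eqref{eq:AB} and \eqref{eq:crude} bound $\|v\|_*$ by a constant times $E_{k+\ell}$. We use this bound on $\mathcal B$ and \eqref{eq:small} off $\mathcal B$. Lemma \ref{lem:obs} then yields
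\begin{equation}\label{eq:good}
E_k\leq C_3\big((2d+1)e^{-M'T}+\varsigma E_{k+\ell}\big),
\end{equation}
where $C_3$ depends only on $r$, $f$ and $R$. Fix $\varsigma$ by $C_3\varsigma=e^{-6\ell M'}$.

Consider the windows with $k=1,1+\ell,1+2\ell,\dots$ that lie in $[1,T/2]$. For large $T$ there are at least $T/(3\ell)$ of them. Each $m_n$ occurs in at most two of the sums \eqref{eq:window}, so at most $T/(12\ell)$ windows violate \eqref{eq:window}. At most $10d/(\lambda\varsigma)$ windows violate the condition on $\mathcal B$, and this number does not depend on $T$. For large $T$, at least $T/(6\ell)$ windows are therefore good.

Apply \eqref{eq:good} on the good windows and \eqref{eq:crude} on the others. The factors from \eqref{eq:crude} have product at most $e^{C_1RT}$, and every $E_n$ is at most $e^{C_1RT}$. Together with \eqref{eq:J}, this gives
\begin{align*}
\|Ju_1\|_*\leq e^{C_1RT}E_1
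&\leq e^{3C_1RT}\big((C_3\varsigma)^{T/(6\ell)}+TC_3(2d+1)e^{-M'T}\big)\\
&=\big(1+TC_3(2d+1)\big)e^{-(M+1)T}.
\end{align*}
This is less than $e^{-MT}$ for large $T$.
\end{proof}

\section{Coupling solutions of negative feedback systems}\label{sec:coupling}

Throughout this section, $\mathcal U$, $V$ and $V_0$ are as in \S\ref{sec:prelim}. In \S\ref{sec:local} we make nearby solutions approach each other. In \S\ref{sec:access} we show that any two solutions can come close.

\subsection{Moving the jump times}\label{sec:local}

\begin{proposition}\label{prop:local}
Let $\lambda,M>0$. For every sufficiently large even $T$ there is $\eps>0$ such that each $L\in\mathcal U$ with $\Pi([-\eps,\eps])>\lambda$ admits a constant $C_L$ with the following property. If $V(\ph)\leq V_0$ and $\delta=\Delta(\ph,\psi)\leq\eps$, then there are a copy $\tilde L$ of $L$ and events $\Omega_2\subset\Omega_1$ with
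\[
\PP(\Omega_1)\geq\tfrac12,\qquad\PP(\Omega_2)\leq C_L\delta,\qquad\tilde L=L\text{ outside }\Omega_1,
\]
such that the solutions $X$, $\tilde X$ with data $(\ph,L)$, $(\psi,\tilde L)$ satisfy
\[
\Delta(X_T,\tilde X_T)\leq e^{-MT}\delta\qquad\text{on }\Omega_1\setminus\Omega_2.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:lyap} and Markov's inequality, there is an $R$, independent of $T$, $L$ and $\ph$, such that
\begin{equation}\label{eq:R}
\PP\Big(H_1\leq R,\ \sum_n\big(m_n(Y)+1\big)\leq RT\Big)\geq\tfrac9{10}.
\end{equation}
Put $M_1=M+2R+1$. Fix $T$ so large that Proposition \ref{prop:control} holds for $(R,\lambda,M_1)$ and $4C_fR^2\leq e^T$. In this proof, $C$ denotes constants that may depend on $f,r,\gamma,R,\lambda,T$, but not on $\eps,L,\ph,\psi$.

\medskip\noindent\emph{Step 1: a reference trajectory.}
Choose $\eps'>0$ with $\Pi(\eps'\leq|z|\leq\eps)\geq\lambda$. By thinning the jumps of these sizes in $[1,T/2)$, we may write
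\[
L=L^0+\sum_{i=1}^Nz_i\mathbf 1_{[t_i,\infty)},\qquad\eps'\leq|z_i|\leq\eps.
\]
Here $L^0$, $N$, the $z_i$ and the $t_i$ are independent, $N$ is Poisson with mean $\lambda(T/2-1)$, and the $t_i$ are uniform on $[1,T/2)$. Let $Y^0$ be the solution of \eqref{eq:main} with data $(\ph,L^0)$. It is independent of $(t_i)$.

We have $N\leq5\lambda T$ with probability at least $9/10$, and then $\|L-L^0\|_\infty\leq C\eps$. If the event in \eqref{eq:R} also occurs, Gronwall's lemma gives $|Y-Y^0|\leq C\eps\leq1$ on $[0,T]$ for small $\eps$. Therefore
\[
\Omega_0=\{Y^0\text{ is $R$-tame},\ H_1\leq R,\ N\leq5\lambda T\}
\]
has probability at least $8/10$. Define $A,B,J,v$ as in \S\ref{sec:control}, with $y=Y^0$.

The process $\tilde L$ will agree with $L^0$ on $[0,1]$. Hence $u_1=(\tilde Y-Y)|_{[0,1]}$ is determined by $L^0$, and $\|u_1\|_\infty\leq C_fR^2\delta$ on $\Omega_0$ by \eqref{eq:lip}.

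\medskip\noindent\emph{Step 2: a control that depends only on rounded jump times.}
Divide $[1,T/2)$ into half-open cells of length $1/n$. Let $I_i$ be the cell containing $t_i$, and let $\bar t_i$ be its left endpoint. On $\Omega_0$, the function $Y^0-L^0$ is $C$-Lipschitz on $[0,T]$, and $\eta$ is $C$-Lipschitz on $[1,T-2]$. Almost surely, $L^0$ is continuous at all the points $t_i$ and $t_i\pm1$. We can therefore choose $n$, depending on $L$ and $\eps$ but not on $\ph$ or $\psi$, such that
\begin{equation}\label{eq:osc}
\|v(s)-v(\bar t_i)\|\leq\eps\qquad\text{for all $i$ and all }s\in I_i
\end{equation}
holds on $\Omega_0$, outside an event of probability at most $1/10$.

Let $\Omega_1\subset\Omega_0$ be the event that \eqref{eq:osc} holds and that some $(c_i)$ satisfies
\begin{equation}\label{eq:c}
\sum_i|c_i|\leq C_4\delta,\qquad
\Big\|Ju_1+\sum_ic_iv(\bar t_i)\Big\|\leq\big(C_fR^2e^{-M_1T}+C_4\eps\big)\delta,
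\end{equation}
where $C_4=C_fR^2e^{(3C_1R+1)T}$. Proposition \ref{prop:control}, applied conditionally on $L^0$, gives $\PP(\Omega_1)\geq6/10$.

The event $\Omega_1$ belongs to $\mathcal G=\sigma(L^0,N,(z_i),(\bar t_i))$. On $\Omega_1$ we take $(c_i)$ to be the solution of \eqref{eq:c} with least Euclidean norm, which is $\mathcal G$-measurable. Outside $\Omega_1$ we put $c_i=0$.

\medskip\noindent\emph{Step 3: the coupling.}
Rotate each jump time inside its cell. That is, let $\tilde t_i\in I_i$ be congruent to $t_i-c_i/z_i$ modulo $1/n$, and set
\[
\tilde L=L^0+\sum_iz_i\mathbf 1_{[\tilde t_i,\infty)}.
\]
Given $\mathcal G$, the $t_i$ are independent and uniform on their cells, and so are the $\tilde t_i$. Thus $\tilde L$ has exactly the law of $L$. Let $\Omega_2$ be the event that $t_i-c_i/z_i\notin I_i$ for some $i$. Then $\PP(\Omega_2)\leq nC_4\delta/\eps'=:C_L\delta$.

\medskip\noindent\emph{Step 4: the nonlinear error.}
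We work on $\Omega_1\setminus\Omega_2$. The function $w=\tilde L-L$ is a sum of terms $w_i$ of constant sign, supported in $I_i$, with $\int w_i=z_i(t_i-\tilde t_i)=c_i$. Hence
\begin{equation}\label{eq:w}
\|w\|_{L^1}\leq C\delta,\qquad\Big\|\int w(s)v(s)\dd s-\sum_ic_iv(\bar t_i)\Big\|\leq C\eps\delta.
\end{equation}
Both $L$ and $\tilde L$ are within $C\eps$ of $L^0$, and $\delta\leq\eps$. By Gronwall's lemma, both $Y$ and $\tilde Y$ are within $C\eps\leq1$ of $Y^0$ on $[0,T]$. Since $\nabla F$ is uniformly continuous on compact sets, $u=\tilde Y-Y-w$ solves \eqref{eq:lin} with
\begin{gather*}
g(t)=A(t)w(t)+B(t)w(t-1)+g_1(t),\\
|g_1(t)|\leq\omega(\eps)\big(|u+w|(t)+|u+w|(t-1)\big).
\end{gather*}
Here $\omega(\eps)\to0$ as $\eps\to0$, uniformly in $L,\ph,\psi$. Gronwall's lemma and the $L^1$ bound in \eqref{eq:w} give $\|u\|_\infty\leq C\delta$, and so $\|g_1\|_{L^1}\leq C\omega(\eps)\delta$. From \eqref{eq:J}, \eqref{eq:c} and \eqref{eq:w} we conclude that
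\[
\|u_T\|\leq\big(C_fR^2e^{-M_1T}+C\eps+C\omega(\eps)\big)\delta\leq2C_fR^2e^{-M_1T}\delta
\]
for small $\eps$. On $[T-1,T]$ we have $w=0$ and $|Y|,|\tilde Y|\leq RT$. Therefore $\Delta(X_T,\tilde X_T)\leq2e^{2RT}\|u_T\|\leq e^{-MT}\delta$.
\end{proof}

\subsection{Bringing two solutions together}\label{sec:access}

Jumps of a single size cannot steer a solution along a prescribed path. Instead, we send both solutions far out, towards infinity or towards zero, and let them return together.

\begin{lemma}\label{lem:access}
Let $L\in\mathcal U$ have $\Pi\neq0$, let $T\geq2$ be an integer, and let $\ph,\psi\in\X$. There are times $t_j\in T\mathbb N$ and points $\ph_j\in\supp P_{t_j}(\ph,\cdot)$, $\psi_j\in\supp P_{t_j}(\psi,\cdot)$ such that $\Delta(\ph_j,\psi_j)\to0$ and $\sup_j\bar V(\ph_j,\psi_j)<\infty$.
\end{lemma}

\begin{proof}
Let $z\neq0$ belong to $\supp\Pi$. Almost every path of $L$ has the following property, for all integers $t$: after adding finitely many jumps of size $z$ at arbitrary times in $(0,t)$, repetitions allowed, the solution from $\ph$ ends in $\supp P_t(\ph,\cdot)$. Indeed, by the multivariate Mecke formula \cite[Thm.~4.4]{LP}, an almost sure event remains true after adding jumps at almost every choice of times and sizes. The end state depends continuously on these, and the support is closed. The same holds for $\psi$.

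\medskip\noindent\emph{Case 1: we can take $z>0$.}
Let $X,\tilde X$ start from $\ph,\psi$ with the same noise. The functions $e^{-\xi}X$ and $e^{-\xi}\tilde X$ are continuous and non-decreasing. They tend to infinity almost surely, by \eqref{eq:lyap} and $\xi(t)\to-\infty$. Hence there are $s,\tilde s>0$ with
\[
e^{-\xi(s)}X(s)=e^{-\xi(\tilde s)}\tilde X(\tilde s)=:Z.
\]
The variable $I(t)=\int_0^te^{\xi(t)-\xi(s')}\dd s'$ has the law of $\int_0^te^\xi$, and $\int_0^\infty e^\xi<\infty$ almost surely. So for large $K_0$, with positive probability,
\begin{equation}\label{eq:return}
I(t)+H_{[t-1,t]}\leq K_0\qquad\text{for infinitely many }t\in T\mathbb N.
\end{equation}
Fix a path with all these properties.

Add $n$ jumps at time $s$ for $X$ and $n$ jumps at time $\tilde s$ for $\tilde X$, keeping the names of the solutions. After time $s_*=s\vee\tilde s$, formula \eqref{eq:voc} places both solutions between
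\[
e^{nz}Ze^{\xi}\qquad\text{and}\qquad e^{nz}Ze^{\xi}+r\|f\|_\infty I.
\]
In particular, $u=\tilde Y-Y$ tends to zero uniformly on $[s_*,s_*+1]$ as $n\to\infty$.

Let $t\to\infty$ along the times in \eqref{eq:return}, and choose $n=n(t)\to\infty$ with $e^{nz}Ze^{\xi(t)}\in[1,e^z)$. Then $X(t)$ and $\tilde X(t)$ lie in $[1,e^z+r\|f\|_\infty K_0]$, and
\[
\int_{s_*}^t\frac{\mathrm ds'}{X(s')\wedge\tilde X(s')}\leq I(t)\leq K_0.
\]
Since $\partial_1F<0$ and $|\partial_2F(y_1,y_2)|\leq Ce^{-y_1}$, Gronwall's lemma gives
\[
\sup_{[s_*,t]}|u|\leq e^{CK_0}\sup_{[s_*,s_*+1]}|u|\longrightarrow0.
\]
By \eqref{eq:path} and \eqref{eq:return}, the segments at time $t$ are uniformly bounded. Hence $\Delta(X_t,\tilde X_t)\to0$.

\medskip\noindent\emph{Case 2: $L$ has no positive jumps.}
Fix a typical path, and add jumps of size $z<0$ in $(T-1,T)$ only. They do not affect the input $rf(X(t-1))$ on that interval, which lies between two positive constants. For small $x>0$, choose $s\in(T-1,T)$ with
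\[
r\int_s^Te^{\xi(T)-\xi(t)}f(X(t-1))\dd t=x.
\]
Then $T-s\leq Cx$, where $C$ now denotes constants independent of $x$. Add $n$ jumps at each point of a grid in $(T-1,s]$ that contains $s$. Let $n\to\infty$, and then let the mesh tend to zero. The end state converges to a point $\ph^x\in\supp P_T(\ph,\cdot)$ that vanishes on $[-1,s-T)$, is bounded by $Cx$, and has $\ph^x(0)=x$. Construct $\psi^x$ in the same way. Both have $L^1$ norm at most $Cx^2$, so $\Delta(\ph^x,\psi^x)\leq Cx$.

By (F), the ratio $x'f'(x')/f(x')$ is less than $1$ and tends to $0$ or $1$ as $x'\searrow0$. Choose $x_1>0$ such that $C_0x_1^p\leq1/4$ and $y\mapsto\log f(e^y)$ is $1$-Lipschitz for $y\leq\log x_1$. For $x<x_1$, run two solutions from $\ph^x,\psi^x$ with a common fresh noise. Let $\zeta$ be the first time at which $X\vee\tilde X\geq x_1$. By \eqref{eq:lyap}, $\PP(\zeta<\infty)\geq3/4$. As there are no positive jumps, $X(\zeta)\vee\tilde X(\zeta)=x_1$.

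Choose $K_0$ with $\PP(H_{[0,T]}\leq K_0)\geq3/4$. By the strong Markov property, the event
\[
\{H_1\leq K_0,\ \zeta<\infty,\ H_{[\zeta,\zeta+T]}\leq K_0\}
\]
has positive probability. On it, $\Delta(X_\zeta,\tilde X_\zeta)\leq Cx$ for small $x$. If $\zeta\leq1$, this is \eqref{eq:lip}. If $\zeta>1$, then \eqref{eq:lip} gives $|Y-\tilde Y|\leq Cx$ on $[0,1]$, and the same bound propagates to $[0,\zeta]$ by \eqref{eq:voc} and the choice of $x_1$.

At the first multiple of $T$ after $\zeta$, \eqref{eq:path} and \eqref{eq:lip} give $\Delta\leq Cx$ and $\bar V\leq C$. By the Feller property, these states lie almost surely in the required supports. It remains to let $x\to0$.
\end{proof}

\subsection{Uniqueness, mixing, and absolute continuity}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $\mathcal U$ from Lemma \ref{lem:lyap}. We verify the hypotheses of Lemma \ref{lem:harris}.

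\medskip\noindent\emph{Small jumps.}
Let $K_1\geq1$ bound $\E\log(C_fH_1^2)$ on $\mathcal U$, and put $M=(8+4C_0)K_1$. Take $T$ and $\eps$ from Proposition \ref{prop:local}, with $C_0e^{-\kappa T}\leq1/4$. Let $L\in\mathcal U$ satisfy $\Pi([-\eps,\eps])>\lambda$. For small $\alpha\in(0,p]$ and $\delta_0\in(0,\eps]$, put $\theta=\alpha K_1T$ and
\[
\rho=\min\Big\{1,\big[(\Delta/\delta_0)^\alpha(1+\theta\bar V)\big]^{1/2}\Big\}.
\]
This cost is continuous. Since $|\ph-\psi|\leq\Delta\bar V^{1/p}$, we have $1\wedge|\ph-\psi|^{\alpha/2}\leq C\rho$. We claim that $\alpha$ and $\delta_0$ can be chosen so that
\begin{equation}\label{eq:contract}
\rho_T\leq(1-\theta/2)\rho\qquad\text{on }\{\rho<1\}.
\end{equation}

Under a common noise, \eqref{eq:lip} shows that in time $T$ the quantity $\Delta$ grows by at most the factor $\Xi=\prod_{n\leq T}C_fH_n^2\geq1$. As $\alpha\to0$, we have $\E\Xi^\alpha\leq1+\theta+O(\alpha^2)$. If $\bar V>V_0$, we use a common noise. The Cauchy--Schwarz inequality and \eqref{eq:Vbar} give
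\[
(\rho_T/\rho)^2\leq\E\Xi^\alpha\,\frac{1+4\theta}{1+8\theta}\leq1-3\theta+O(\alpha^2).
\]

If $\bar V\leq V_0$, we use Proposition \ref{prop:local}, which applies because $\rho<1$ forces $\Delta<\delta_0$. Let $\Xi'$ equal $e^{-MT}$ on $\Omega_1$ and $\Xi$ elsewhere. Outside $\Omega_2$, the quantity $\Delta$ grows by at most the factor $\Xi'$, and
\[
\E(\Xi')^\alpha\leq\E\Xi^\alpha-\tfrac12(1-e^{-\alpha MT})\leq1-(3+2C_0)\theta+O(\alpha^2).
\]
By \eqref{eq:Vbar}, the expectation of $1+\theta\bar V$ grows by at most the factor $1+2C_0\theta$. In both cases, therefore,
\[
\rho_T\leq\big(1-3\theta+O(\alpha^2)\big)^{1/2}\rho+C_L\Delta.
\]
Fix $\alpha$ so that the first term is at most $(1-\theta)\rho$. Since $\Delta\leq\delta_0\rho$ on $\{\rho<1\}$, choosing $\delta_0\leq\theta/(2C_L)$ proves \eqref{eq:contract}.

It follows that $\rho_T\leq\rho$ everywhere, so by \eqref{eq:convex} the functions $\rho_{kT}$ are non-increasing in $k$. They are continuous, because $\rho$ is bounded and continuous and $(P_t)$ is Feller. By Lemma \ref{lem:access}, for each pair $(\ph,\psi)$ there is a $k$ such that the independent coupling at time $kT$ charges the open set $\{\rho<1\}$. Hence the increasing open sets $\{\rho_{kT}<1-1/k\}$ cover $\X^2$.

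By tightness, there is a compact set $\mathcal K$ with $P_T(\ph,\mathcal K)\geq1/2$ whenever $V(\ph)\leq V_0$. For some $k$ we have $\rho_{kT}<1-1/k$ on $\mathcal K^2$. Then \eqref{eq:convex} gives $\rho_{(k+1)T}\leq1-1/(4k)$ on $\{\bar V\leq V_0\}$. Together with \eqref{eq:contract}, this is \eqref{eq:harris} for $t_*=(k+1)T$.

\medskip\noindent\emph{Brownian component.}
We take $\rho=\mathbf 1_{\{\ph\neq\psi\}}$, so that $\mathcal T_\rho$ is the total variation distance. Let $\bar V(\ph,\psi)\leq V_0$. Run $Y,\tilde Y$ with a common noise on $[0,1]$, and define
\[
\tilde Y(t)=Y(t)+(2-t)_+\big(\tilde Y(1)-Y(1)\big),\qquad1\leq t\leq3.
\]
Then $\tilde X_3=X_3$, and $\tilde Y$ solves \eqref{eq:main} driven by $L+\int_0^\cdot g$ for an adapted process $g$. By \eqref{eq:path}, $|g|\leq C$ on an event $\Omega_0$ of probability at least $1/2$, with $C$ independent of $\ph,\psi$.

Let $\bar g$ be $g$ truncated at $\pm C$. Girsanov's theorem provides a measure $\mathbb Q$ under which $L+\int_0^\cdot\bar g$ has the law of $L$, and $\E[\mathrm d\PP/\mathrm d\mathbb Q]\leq C'$ for a constant $C'\geq1$. The measure $(\PP\wedge\mathbb Q)(\Omega_0\cap\{X_3\in\cdot\})$ lies below both $P_3(\ph,\cdot)$ and $P_3(\psi,\cdot)$. By Markov's inequality, its mass is at least $1/(16C')$. Total variation distances do not increase in time, so \eqref{eq:harris} holds for all large $t_*$.
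\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) For $L_*=0$ and $\beta<\infty$, comparison with exponential solutions shows that $\Lambda$ is the real root of $\Lambda+\gamma=\beta e^{-\Lambda}$. Thus $L_*=0$ satisfies \eqref{eq:T} whenever $\beta>\gamma$. For $|a|,|b|\leq1$, the processes $at+bL(t)$ lie in a common set $\mathcal M$, and they converge to $L_*$ as $a,b\to0$. If $L$ has a Brownian component, Theorem \ref{thm:general} applies directly. Otherwise, fix $0<\lambda<\Pi(\R)$ and the corresponding $\eps$. The L\'evy measure of $bL$ gives $[-\eps,\eps]$ the mass $\Pi(|z|\leq\eps/|b|)$, which exceeds $\lambda$ for small $b\neq0$. So Theorem \ref{thm:general} applies again.

\medskip\noindent
(ii) The first assertion is Proposition \ref{prop:exist}. The second is Theorem \ref{thm:general} with $L_*=L$, since infinite intensity means that $\Pi([-\eps,\eps])=\infty$ for every $\eps>0$.

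\medskip\noindent
(iii) Let $X$ be the stationary solution and let $\mathcal N\subset\R$ be a Borel null set. We show that $\PP(Y(1)\in\mathcal N)=0$. If $L$ has a Brownian component, the occupation time formula gives $\int_0^1\mathbf 1_{\mathcal N}(Y(t))\dd t=0$, and stationarity finishes the proof.

If $L$ has infinite intensity, we vary one jump time, as in \cite{NS}. With probability tending to $1$ as $n\to\infty$, there is a jump with $|z|>1/n$ in $(0,1)$. Choose one such jump at random, and condition on everything except its time $s$, which is uniform. By \eqref{eq:voc}, $X(1)$ is an absolutely continuous function of $s$, whose derivative is $e^z-1$ times a positive function. Its conditional law therefore has a density.

In the remaining case, $Y$ is piecewise absolutely continuous, with right derivative
\[
\dot Y(t)=F(Y(t),Y(t-1))-\gamma'
\]
for a constant $\gamma'$. The derivative of an absolutely continuous function vanishes almost everywhere on the preimage of a null set. So it suffices to show that the event $\Sigma_t=\{\dot Y(t)=0\}$ has probability zero.

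The function $\dot Y$ is itself piecewise absolutely continuous. Differentiating it at almost every point of its zero set gives $f'(X(t-1))\dot Y(t-1)=0$ there. As $\{f'=0\}$ is a null set, it follows that $\dot Y(t-1)=0$ for almost every such $t$. By stationarity, $\Sigma_t=\Sigma_{t-1}$ up to null events.

By mixing, $\nu$ is the only invariant measure of $P_1$, so the unit time shift is ergodic and $\PP(\Sigma_t)\in\{0,1\}$. Probability $1$ would force $\dot Y\equiv0$, by right continuity. This is impossible: at a jump time $t$ of $L$, the path $Y$ is almost surely continuous at $t-1$, so $\dot Y$ jumps at $t$.
\end{proof}

\end{document}
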